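\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newcounter{intropar}
\newcommand{\para}{\par\medskip\noindent\stepcounter{intropar}%
\textbf{\arabic{intropar}.}\ }
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\g}{\gamma}
\renewcommand{\L}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Cohomology classification of $2$-arrangements]%
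{The cohomology classification of generic real $2$-arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the integral cohomology rings of complements of generic
$2$-arrangements, for any number of subspaces and in any dimension.
Two such rings are isomorphic if and only if the arrangements have the
same linking signs, up to relabeling, reorientation and mirror image.
For planes in $\R^4$, this classifies the second nilpotent quotients of
the fundamental groups. It also shows that a horizontal arrangement is
determined, up to rigid isotopy and mirror image, by its cohomology ring.
Coefficients in $\Z/4$ suffice, but no field does: we exhibit two
arrangements of seven planes whose cohomology rings agree over every
field and differ over $\Z$.
\end{abstract}

\maketitle

\section*{Introduction}

\para
A $2$-arrangement is a finite set $\A=\{H_1,\dots,H_n\}$ of
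codimension~$2$ subspaces of $\R^{2r}$, all of whose intersections have
even codimension. Goresky and MacPherson~\cite{GM} showed that the
cohomology groups of the complement, $X$, depend only on the intersection
lattice. The ring structure involves more. Once the subspaces are
oriented, any $r$ of them meeting only at the origin have an intersection
sign, and these signs enter the presentation of $H^*(X;\Z)$ found by
Bj\"orner and Ziegler \cite{BZ,Zi}. For $r=2$ they are the linking
numbers of the great circles $H_i\cap S^3$. Two questions arise:
\begin{enumerate}
\item[(I)] How much of the sign data can be recovered from the
abstract ring $H^*(X;\Z)$?
\item[(II)] For which arrangements does that ring determine the
topology of $X$?
\end{enumerate}
The difficulty in (I) is that a ring isomorphism need not preserve the
standard generators.

\para
Ziegler~\cite{Zi} distinguished the two rings that occur for four planes
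in $\R^4$. Matei and Suciu~\cite{MS2} showed that, for planes in $\R^4$,
the ring carries the same information as the second nilpotent quotient
$G/G_3$ of $G=\pi_1(X)$. They introduced invariants $\nu_{p,d}$ of that
quotient, expressed them through the resonance varieties mod~$p$, and
classified the rings for $n\le 6$ by a computation at $p=3$.
In~\cite{MS1} they classified the homotopy types of complements for
$n\le 6$, and for completely decomposable arrangements of depth~$2$.
They also showed there that the ring does not determine the homotopy
type in general. We know of no classification of the rings beyond six
planes.

\para
Our main result answers (I) for all \emph{generic} arrangements, those in
which any $r$ of the subspaces meet only at the origin. Every
$2$-arrangement in $\R^4$ is generic. Call two arrangements
\emph{sign-equivalent} if their signs agree after relabeling the
subspaces, reorienting some of them, and possibly reorienting $\R^{2r}$.
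Write $\Z_m=\Z/m\Z$. Theorem~\ref{thm:main} states that, for generic
arrangements and for all $n$ and $r$,
\begin{align*}
H^*(X;\Z)\cong H^*(X';\Z)
&\iff H^*(X;\Z_4)\cong H^*(X';\Z_4)\\
&\iff \text{$\A$ and $\A'$ are sign-equivalent.}
\end{align*}

The proof takes place at the prime $2$, where all these rings coincide.
In Section~\ref{sec:mod4}, we regard the ring mod~$4$ as a first-order
deformation of the ring mod~$2$, and encode the deformation by a linear
map $\delta$. The meridians are among certain vectors singled out by
$\delta$, though there may be many others. In Section~\ref{sec:frames},
we prove that any two possible systems of meridians differ by a symmetry
of $\delta$.

\para
In Section~\ref{sec:class}, we deduce the classification and apply it to
planes in $\R^4$. There, the linking numbers are already determined, up
to sign-equivalence, by a finite $2$-group quotient of $G/G_3$. Combined
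with a theorem of Khashin and Mazurovski\u{\i}~\cite{KM}, this gives a
positive answer to (II) within the class of horizontal arrangements. For
any number of planes, their classifications by cohomology ring, by
homotopy type, and by rigid isotopy up to mirror image are the same.

\para
In Section~\ref{sec:fields}, we show that the coefficients cannot be
simplified. The horizontal arrangements $\A(4512637)$ and $\A(5412637)$
have isomorphic cohomology rings over every field, but not over $\Z$.
Thus the resonance varieties and the $\nu$-invariants of $G/G_3$, which
are complete invariants for six planes, cease to be so for seven.

\para
For arbitrary intersection lattices, question (I) is tied to the
isomorphism problem for Orlik-Solomon algebras studied by
Falk~\cite{Fa}, and we do not give a full classification. Two results
hold in that generality, and we prove them first, in
Section~\ref{sec:general}. The ring $H^*(X;\Z)$ is an Orlik-Solomon
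algebra if and only if all the signs can be made positive. Moreover, the
ring mod~$4$ determines the signs as soon as its standard generators are
known mod~$2$.

\section{Signs and cohomology rings}
\label{sec:signs}

We begin by fixing notation and recalling the presentation of the
cohomology ring. All ring isomorphisms are graded, and
$[n]=\{1,\dots,n\}$.

\subsection{Bases and circuits}
Let $\A=\{H_1,\dots,H_n\}$ be a $2$-arrangement in $\R^{2r}$, with
$r\ge 2$ and $\bigcap_i H_i=0$. Choose linear surjections
$f_i\colon\R^{2r}\to\R^2$ with kernels $H_i$; this orients the subspaces.
Half the codimension of $\bigcap_{i\in S}H_i$ is the rank function of a
simple matroid on $[n]$. For a basis $B$ of this matroid, set
\[
\chi(B)=\sgn\det\,(f_i)_{i\in B}.
\]
This does not depend on the ordering of $B$, since each $f_i$ contributes
two rows.

For a circuit $C$, there are matrices $g_j\in\GL_2(\R)$ with
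$\sum_{j\in C}g_jf_j=0$, unique up to a common left factor. Set
$\e_C(j)=\sgn\det g_j$ for $j\in C$, and $\e_C(j)=0$ otherwise. The vector
$\e_C$ is well defined up to sign. Suppose that $B$ and
$B'=(B\setminus i)\cup j$ are distinct bases, and that $C$ is the circuit
in $B\cup j$. Solving the relation for $f_j$ gives
\begin{equation}
\label{eq:exchange}
\chi(B)\chi(B')=\e_C(i)\e_C(j).
\end{equation}

\begin{definition}
\label{def:equiv}
Two sign functions $\chi$ and $\chi'$ are \emph{equivalent} if there are
an isomorphism $\pi$ of the underlying matroids and signs
$s_0,s_1,\dots,s_n$ such that
\[
\chi'(\pi B)=s_0\,\chi(B)\prod_{i\in B}s_i
\quad\text{for every basis $B$.}
\]
The corresponding arrangements are then \emph{sign-equivalent}.
\end{definition}

Any two bases are joined by a sequence of exchanges, and any two elements
of a circuit occur in some instance of \eqref{eq:exchange}. Hence, for
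$\pi$ the identity, the condition of Definition~\ref{def:equiv} holds for
some $s_0$ if and only if
\begin{equation}
\label{eq:circequiv}
\e'_C=\pm\big(s_j\e_C(j)\big)_{j\in[n]}
\quad\text{for every circuit $C$.}
\end{equation}

\subsection{The presentation}
Let $E$ be the exterior algebra over $\Z$ on $e_1,\dots,e_n$, and let
$e_S$ be the product of the $e_i$ with $i\in S$, in increasing order. For
a vector $c=(c_1,\dots,c_n)$, let $\partial_c$ be the graded derivation of
degree $-1$ with $\partial_ce_i=c_i$. Put
$\partial=\partial_{(1,\dots,1)}$.

\begin{thm}[{\cite{BZ}; \cite[Theorems $1.1'$ and 4.1]{Zi}}]
\label{thm:pres}
The cohomology groups of the complement $X$ are free abelian, and
$H^*(X;\Z)\cong E/I$, where $I$ is generated by the elements
$\rho_C=\partial_{\e_C}e_C$, one for each circuit $C$.
\end{thm}

It follows that $H^*(X;R)=(E/I)\otimes R$ for every commutative ring $R$.
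Replacing each $\rho_C$ by $\partial e_C$ gives the Orlik-Solomon algebra
of the matroid; thus $H^*(X;\Z_2)$ is the Orlik-Solomon algebra mod~$2$.
By \eqref{eq:circequiv}, sign-equivalent arrangements have isomorphic
integral cohomology rings, via $e_i\mapsto s_ie_{\pi(i)}$.

\section{Arbitrary intersection lattices}
\label{sec:general}

The results of this section hold for every $2$-arrangement. They come
from asking whether the derivation $\partial$ lifts from $\Z_2$ to $\Z_4$.

\begin{lem}
\label{lem:deriv}
Let $R=\Z_2$ or $\Z_4$, let $c\in R^n$, and let $C$ be a circuit. Then
$\partial_c\rho_C$ vanishes in $H^*(X;R)$ if and only if $c_j\e_C(j)$ is
independent of $j\in C$.
\end{lem}

\begin{proof}
Summing over pairs $j<k$ in $C$, we have
\[
\partial_c\rho_C=\sum\pm\big(c_j\e_C(k)-c_k\e_C(j)\big)\,
e_{C\setminus\{j,k\}}.
\]
The sets $C\setminus\{j,k\}$ are independent and span distinct flats. The
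Orlik-Solomon algebra is graded by flats, and independent sets give
non-zero monomials (see \cite[\S3.1]{OT}). So the monomials above are
linearly independent in $H^*(X;\Z_2)$, and therefore also in the free
$\Z_4$-module $H^*(X;\Z_4)$.
\end{proof}

\begin{thm}
\label{thm:complex}
For any $2$-arrangement, the following are equivalent:
\begin{enumerate}
\item $\chi$ is equivalent to the constant function $1$;
\item $H^*(X;\Z)$ is isomorphic to the Orlik-Solomon algebra of some
simple matroid;
\item $H^*(X;\Z_4)$ is isomorphic to such an algebra, reduced mod~$4$.
\end{enumerate}
\end{thm}

\begin{proof}
Only (c)~$\Rightarrow$~(a) needs an argument. The proof of
Lemma~\ref{lem:deriv} applies to any Orlik-Solomon algebra. It shows that
the degree $-1$ derivations of such an algebra mod~$2$ are the
$\partial_c$ with $c$ constant on each circuit. All of them lift to
derivations mod~$4$. Hence, under (c), the derivation $\partial$ of
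$H^*(X;\Z_2)$ lifts to a derivation $\partial_s$ of $H^*(X;\Z_4)$. Each
$s_i$ is $\pm1$. By Lemma~\ref{lem:deriv}, $s_j\e_C(j)$ is constant on
each circuit, and (a) follows from \eqref{eq:circequiv}.
\end{proof}

\begin{thm}
\label{thm:marked}
Let $\A$ and $\A'$ have the same matroid. Suppose there is an isomorphism
$H^*(X;\Z_4)\to H^*(X';\Z_4)$ that sends each $e_i$ to $e_i$ modulo~$2$.
Then $\chi$ and $\chi'$ are equivalent, with $\pi$ the identity.
\end{thm}

\begin{proof}
The isomorphism is induced by an automorphism $1+2D$ of $E\otimes\Z_4$,
where $D$ is a degree $0$ derivation of $E\otimes\Z_2$. The commutator
$\partial D+D\partial$ is a derivation of degree $-1$, and so equals
$\partial_c$ for some $c\in\Z_2^n$.

Fix a circuit $C$, and write $\e'_C=\e_C+2t$. In $H^*(X';\Z_4)$ we have
\[
0=(1+2D)\rho_C-\rho'_C=2\,(D\partial e_C+\partial_te_C).
\]
This module is free, so $D\partial e_C+\partial_te_C=0$ in
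$H^*(X';\Z_2)$. Applying $\partial$, and using $\partial^2=0$, we get
$\partial_{c+t}\,\partial e_C=0$. By Lemma~\ref{lem:deriv}, $c_j+t_j$ is
constant mod~$2$ on $C$. This is \eqref{eq:circequiv}, with
$s_j=(-1)^{c_j}$.
\end{proof}

Theorem~\ref{thm:marked} classifies the rings with a given matroid
whenever every automorphism of the Orlik-Solomon algebra mod~$2$ comes
from the matroid. Generic arrangements are far from this situation. For
them, every linear automorphism of $E^1\otimes\Z_2$ that preserves
$\partial$ is an automorphism of that algebra.

\section{The mod $4$ invariant}
\label{sec:mod4}

From now on, the matroid is uniform. In this section we extract from the
ring mod~$4$ a linear map defined over $\Z_2$, without reference to the
generators.

\subsection{The dual description}
Fix $n>r\ge2$. Let $\chi$ be any function from the $r$-subsets of $[n]$ to
$\{\pm1\}$. Define $A(\chi)=E/I$ as in Theorem~\ref{thm:pres}, where $C$
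runs over the $(r+1)$-subsets and $\e_C(j)=\chi(C\setminus j)$ for
$j\in C$. If $\chi$ comes from a generic arrangement, then
$A(\chi)=H^*(X;\Z)$, by \eqref{eq:exchange}. We abbreviate
$J\cup\{j\}$ to $Jj$.

For a commutative ring $R$, let $W_R=\Hom(E^1,R)$, with basis
$x_1,\dots,x_n$ dual to the $e_i$. These are the classes of the meridians.
We write $x_J$ for their exterior products. Let
$N_R\subset\L^rW_R$ be the annihilator of $I^r$.

\begin{lem}
\label{lem:dual}
The module $N_R$ is a free direct summand of $\L^rW_R$, spanned by
\[
T_J=x_J\wedge\sum_{j\notin J}\chi(Jj)\,x_j,\qquad |J|=r-1.
\]
Moreover, $A(\chi)\otimes R\cong A(\chi')\otimes R$ as $R$-algebras if and
only if some automorphism of $W_R$ carries $N_R$ onto $N'_R$.
\end{lem}

\begin{proof}
The pairing of $T_J$ with $\rho_C$ is clearly zero unless $J\subset C$. If
$C=Jjk$, it equals $\pm(\chi(Jj)^2-\chi(Jk)^2)=0$. Thus $T_J\in N_R$.

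The relations $\rho_C$ with $n\in C$ show that $A^r(\chi)$ is spanned by
the monomials $e_{Jn}$, with $J\subset[n-1]$. These pair with the $T_J$,
$J\subset[n-1]$, by a diagonal matrix with entries $\pm1$. So $A^r(\chi)$
is free, and these $T_J$ form a basis for $N_R=\Hom(A^r(\chi),R)$. In
particular, $I^r\otimes R$ and $N_R$ are direct summands, each the
annihilator of the other. The last assertion follows, because
$A^1(\chi)=E^1$ and $I$ is generated by $I^r$.
\end{proof}

\subsection{The map $\delta$}
Over $\Z_2$ we have $T_J=x_J\wedge z$, where $z=x_1+\dots+x_n$. Thus
\[
N_{\Z_2}=z\wedge\L^{r-1}W_{\Z_2}.
\]
Since $n>r$, the vector $z$ is the only non-zero vector whose product with
$N_{\Z_2}$ vanishes. Set
\[
V=W_{\Z_2}/\langle z\rangle,
\]
and keep the name $x_i$ for the image of $x_i$ in $V$. Multiplication by
$z$ embeds $\L^kV$ in $\L^{k+1}W_{\Z_2}$, and identifies $\L^{r-1}V$ with
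$N_{\Z_2}$.

Choose a lift $\hat z\in W_{\Z_4}$ of $z$. The quotient
$\hat V=W_{\Z_4}/\langle\hat z\rangle$ is a free $\Z_4$-module with
reduction $V$. Given $\omega\in\L^{r-1}V$, lift $z\wedge\omega$ to an
element $T\in N_{\Z_4}$. The image of $T$ in $\L^r\hat V$ vanishes mod~$2$,
and so has the form $2\delta(\omega)$, for a unique
$\delta(\omega)\in\L^rV$. The lift $T$ is unique modulo $2N_{\Z_4}$, which
maps to zero in $\L^r\hat V$. We obtain a linear map
\[
\delta\colon\L^{r-1}V\to\L^rV
\]
that depends only on the triple $(W_{\Z_4},N_{\Z_4},\hat z)$.

To compute it, write $\chi=(-1)^{\g}$ and
$\hat z=\sum_j(-1)^{\sigma_j}x_j$, with $\g$ and $\sigma$ taking values in
$\Z_2$. Subtracting $x_J\wedge\hat z$ from $T_J$ gives
\begin{equation}
\label{eq:delta}
\delta(x_J)=x_J\wedge\sum_{j\notin J}\big(\g(Jj)+\sigma_j\big)x_j .
\end{equation}
Hence, changing $\hat z$ adds to $\delta$ a map of the form
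$\omega\mapsto w\wedge\omega$, and every $w\in V$ occurs. Let
$\Delta(\chi)$ be the class of $\delta$ modulo such maps.

\begin{prop}
\label{prop:delta}
Let $\chi$ and $\chi'$ be sign functions on the $r$-subsets of $[n]$.
\begin{enumerate}
\item If $A(\chi)\otimes\Z_4\cong A(\chi')\otimes\Z_4$, then some element
of $\GL(V)$ carries $\Delta(\chi')$ to $\Delta(\chi)$.
\item If $\Delta(\chi)=\Delta(\chi')$, then $\chi$ and $\chi'$ are
equivalent.
\end{enumerate}
\end{prop}

\begin{proof}
(a) By Lemma~\ref{lem:dual}, some automorphism of $W_{\Z_4}$ carries
$N'_{\Z_4}$ to $N_{\Z_4}$. Its reduction fixes $z$, so it takes lifts of
$z$ to lifts of $z$. The induced automorphism of $V$ intertwines the
corresponding maps $\delta'$ and $\delta$.

(b) By \eqref{eq:delta}, there are $\sigma_j\in\Z_2$ such that, for all
$J$,
\[
x_J\wedge\sum_{j\notin J}\big(\g(Jj)+\g'(Jj)+\sigma_j\big)x_j=0
\quad\text{in }\L^rV.
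\]
The sum therefore lies in the span of the $x_i$ with $i\in J$. The only
linear relation among $x_1,\dots,x_n$ in $V$ is $z=0$, so the coefficients
in the sum are all equal. Thus the function
$B\mapsto\g(B)+\g'(B)+\sum_{j\in B}\sigma_j$ is unchanged when one element
of $B$ is exchanged. It is constant, as required.
\end{proof}

\section{Splits and frames}
\label{sec:frames}

It remains to recover the vectors $x_1,\dots,x_n$ from the pair
$(V,\Delta(\chi))$, up to symmetries of that pair. We keep $\chi$ fixed
throughout this section.

\begin{definition}
A non-zero vector $v\in V$ is \emph{stable} if
\[
\delta\big(v\wedge\L^{r-2}V\big)\subset v\wedge\L^{r-1}V.
\]
A \emph{frame} is a set of $n$ stable vectors that span $V$ and have sum
zero.
\end{definition}

Both notions depend only on $\Delta(\chi)$. Since $\dim V=n-1$, every
proper subset of a frame is linearly independent.

\subsection{Splits}
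For distinct $a,b,c,d\in[n]$, and an $(r-2)$-subset $K$ containing none of
them, set
\[
q_K(ab|cd)=\g(Kac)+\g(Kad)+\g(Kbc)+\g(Kbd).
\]
Write $ab\perp cd$ if this vanishes for every such $K$. For distinct
elements, the following rules hold:
\begin{align}
ab\perp cd\ \text{ and }\ ab\perp de\ &\Longrightarrow\ ab\perp ce,
\label{eq:q1}\\
ab\perp cd\ \text{ and }\ ac\perp bd\ &\Longrightarrow\ ad\perp bc.
\label{eq:q2}
\end{align}
For the first, consider the function
$\varphi_{ab}(J)=\g(Ja)+\g(Jb)$ on the $(r-1)$-subsets of
$[n]\setminus\{a,b\}$. The relation $ab\perp cd$ says that $\varphi_{ab}$
is invariant under the transposition $(cd)$, and $(ce)=(cd)(de)(cd)$. The
second rule holds because $q_K(ab|cd)+q_K(ac|bd)+q_K(ad|bc)=0$.

A subset $S\subset[n]$ is a \emph{split} if $ab\perp cd$ for all distinct
$a,b\in S$ and all distinct $c,d$ in the complement $S^c$. Put
$v_S=\sum_{i\in S}x_i\in V$. Every vector of $V$ has this form, and
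$v_S=v_{S^c}$.

\begin{lem}
\label{lem:stable}
A non-zero vector $v_S$ is stable if and only if $S$ is a split. In
particular, $F_0=\{x_1,\dots,x_n\}$ is a frame.
\end{lem}

\begin{proof}
Stability means that $v_S\wedge\delta(v_S\wedge x_K)=0$ for every
$(r-2)$-subset $K$. Apply \eqref{eq:delta} with $\sigma=0$. The terms
$x_K\wedge x_a\wedge x_b$ with $a,b\in S$ cancel in pairs, leaving
\[
\delta(v_S\wedge x_K)=x_K\wedge
\sum_{a\in S\setminus K}\ \sum_{c\in S^c\setminus K}
\g(Kac)\,x_a\wedge x_c .
\]
Now multiply by $v_S$, and then embed in $\L^{r+2}W_{\Z_2}$ by multiplying
by $z$. This amounts to multiplying by
$(\sum_{b\in S}x_b)\wedge(\sum_{d\in S^c}x_d)$. The result is
\[
\sum_{\{a,b\}\subset S\setminus K}\ \sum_{\{c,d\}\subset S^c\setminus K}
q_K(ab|cd)\,x_{Kabcd},
\]
and the monomials in this sum are distinct.
\end{proof}

\begin{example}
Take $r=2$ and $n=4$. If all the linking numbers are positive, all seven
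non-zero vectors of $V$ are stable. If only $\chi(12)$ is negative, the
stable vectors are $x_1,\dots,x_4$ and $x_1+x_2$. This recovers Ziegler's
example of two non-isomorphic rings.
\end{example}

\subsection{Free partitions}
For $r=2$, splits are the bi-joins of de~Montgolfier and Rao~\cite{MR}.
The next lemma follows the pattern of the decomposition theory of
Cunningham and Edmonds~\cite{CE}; we prove what we need directly.

If $S$ and $T$ are splits and $S\cup T\ne[n]$, then $S\cap T$ is a split.
Indeed, for distinct $a,b\in S\cap T$, the function $\varphi_{ab}$ is
invariant under the permutations of $S^c$ and under those of $T^c$. These
two sets meet, so it is invariant under all permutations of their union.

Call a partition of $[n]$ \emph{free} if every union of its blocks is a
split. Equivalently, each block is a split, and $ab\perp cd$ whenever
$a,b,c,d$ lie in four different blocks. Say that $T$ \emph{crosses} $P$ if
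both $T$ and $T^c$ meet both $P$ and $P^c$.

\begin{lem}
\label{lem:refine}
Let $\PP$ be a free partition with no proper free refinement. Then no
split crosses a block of $\PP$.
\end{lem}

\begin{proof}
Suppose that a split $T$ crosses a block $P$. Then $P_1=P\cap T$ and
$P_2=P\cap T^c$ are non-empty splits. We show that replacing $P$ by $P_1$
and $P_2$ gives a free partition, contrary to the hypothesis.

The only new quadruples to be checked consist of $a_1\in P_1$,
$a_2\in P_2$, and elements $b,c$ from two different blocks outside $P$.
Since $P$ is a split, $a_1a_2\perp bc$. By \eqref{eq:q2}, it is enough to
prove one of the relations $a_1b\perp a_2c$ and $a_1c\perp a_2b$.

If $T$ contains exactly one of $b$ and $c$, one of these relations holds
because $T$ is a split. Otherwise, interchanging $T$ and $T^c$ if
necessary, we may assume that $b,c\in T$. Choose $d\notin P\cup T$.
Interchanging $b$ and $c$ if necessary, we may assume that $d$ is not in
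the block $P'$ containing $b$. The split $T$ gives $a_1b\perp a_2d$, and
the split $P\cup P'$ gives $a_1b\perp dc$. By \eqref{eq:q1},
$a_1b\perp a_2c$.
\end{proof}

\subsection{Exchanging stable vectors}
Let $\Gamma\subset\GL(V)$ be the stabilizer of $\Delta(\chi)$. This group
permutes the frames. The following lemma supplies the elements of $\Gamma$
that we shall use.

\begin{lem}
\label{lem:transv}
Let $U\subset V$ be a hyperplane such that
$\delta(\L^{r-1}U)\subset\L^rU$, for some representative $\delta$ of
$\Delta(\chi)$. Let $v$ and $v'$ be stable vectors outside $U$. Then the
linear map $\tau$ that fixes $U$ pointwise and sends $v$ to $v'$ belongs
to $\Gamma$.
\end{lem}

\begin{proof}
We show that $\tau$ commutes with $\delta$. This is clear on $\L^{r-1}U$,
so it remains to consider $v\wedge\eta$, with $\eta\in\L^{r-2}U$. By
stability,
\[
\delta(v\wedge\eta)=v\wedge\theta,\qquad
\delta(v'\wedge\eta)=v'\wedge\theta',
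\]
for some $\theta,\theta'\in\L^{r-1}U$. Since $v+v'\in U$, the element
\[
\delta\big((v+v')\wedge\eta\big)
=v\wedge(\theta+\theta')+(v+v')\wedge\theta'
\]
lies in $\L^rU$. This forces $\theta=\theta'$, that is,
$\tau\delta(v\wedge\eta)=\delta\tau(v\wedge\eta)$.
\end{proof}

\begin{thm}
\label{thm:frames}
The group $\Gamma$ acts transitively on frames.
\end{thm}

\begin{proof}
Let $F\ne F_0$ be a frame. It suffices to find $\tau\in\Gamma$ such that
$\tau(F)$ has more elements in common with $F_0$ than $F$ does.

For a subset $P\subset[n]$ with $|P|\le n-2$, let $V_P$ be the span of the
$x_i$ with $i\in P$. It is a proper subspace of $V$, of dimension $|P|$.
Hence $F\cap V_P$ is a proper subset of $F$, and so is independent.
Therefore,
\begin{equation}
\label{eq:count}
|F\cap V_P|\le|P|.
\end{equation}

Choose $v\in F\setminus F_0$. By Lemma~\ref{lem:stable}, $v=v_S$ for a
split $S$ with $2\le|S|\le n-2$. The partition $\{S,S^c\}$ is free. Let
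$\PP$ be a free refinement of it with as many blocks as possible.

\emph{Step 1. If $P$ is a block with $|P|\ge2$, then $V_P$ contains
exactly $|P|$ elements of $F$, and $v$ is not among them.}
The block $P$ lies in $S$ or in $S^c$. So both $P$ and $P^c$ have at most
$n-2$ elements, and $v\in V_{P^c}$. By Lemmas~\ref{lem:stable}
and~\ref{lem:refine}, every stable vector lies in $V_P$ or in $V_{P^c}$.
Thus the sets $F\cap V_P$ and $F\cap V_{P^c}$ cover the $n$ elements of
$F$. By \eqref{eq:count}, they are disjoint, of sizes $|P|$ and $n-|P|$.

\emph{Step 2. There are one-element blocks $\{a\}\subset S$ and
$\{b\}\subset S^c$ with $x_a,x_b\notin F$.}
Suppose that $S$ contains no such block. Then, for every block
$P\subset S$, the space $V_P$ contains $|P|$ elements of
$F\setminus\{v\}$. The space $V_S$ is the direct sum of these $V_P$, and
it also contains $v$. Hence $|F\cap V_S|>|S|$, contradicting
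\eqref{eq:count}. The same argument applies to $S^c$.

\emph{Step 3. The exchange.}
Since $\PP$ is free, $\{a,b\}$ is a split. Thus $\varphi_{ab}$ is
invariant under all permutations of $[n]\setminus\{a,b\}$, and so is
constant. In \eqref{eq:delta}, take $\sigma_a$ to be this constant, and
$\sigma_j=0$ for $j\ne a$. Let $U=V_{[n]\setminus\{a,b\}}$. This is a
hyperplane, which contains $x_a+x_b$ but not $x_a$. If $a,b\notin J$, then
$x_a$ and $x_b$ have equal coefficients in \eqref{eq:delta}. Hence
$\delta(\L^{r-1}U)\subset\L^rU$.

As $a\in S$ and $b\notin S$, we have $v\notin U$. By
Lemma~\ref{lem:transv}, some $\tau\in\Gamma$ fixes $U$ pointwise and sends
$v$ to $x_a$. By Step~2, $F\cap F_0$ lies in $U$. So $\tau(F)\cap F_0$
contains $F\cap F_0$, together with the new element $x_a$.
\end{proof}

\section{Classification}
\label{sec:class}

We now prove the main theorem, and draw its consequences for arrangements
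of planes in $\R^4$.

\begin{thm}
\label{thm:main}
Let $\A$ and $\A'$ be generic $2$-arrangements of $n$ subspaces in
$\R^{2r}$, with complements $X$ and $X'$. The following are equivalent:
\begin{enumerate}
\item $\A$ and $\A'$ are sign-equivalent;
\item $H^*(X;\Z)\cong H^*(X';\Z)$;
\item $H^*(X;\Z_4)\cong H^*(X';\Z_4)$.
\end{enumerate}
The same holds for the rings $A(\chi)$ of arbitrary sign functions on the
$r$-subsets of $[n]$.
\end{thm}

\begin{proof}
The case $n=r$ is trivial, so assume $n>r$. The implications
(a)~$\Rightarrow$~(b)~$\Rightarrow$~(c) were noted in
Section~\ref{sec:signs}.

Assume (c). By Proposition~\ref{prop:delta}(a), some $g\in\GL(V)$ carries
$\Delta(\chi')$ to $\Delta(\chi)$. Since $F_0$ is a frame for $\chi'$, its
image $g(F_0)$ is a frame for $\chi$. By Theorem~\ref{thm:frames}, we may
compose $g$ with an element of $\Gamma$ so that $g(F_0)=F_0$. Then $g$ is
induced by a permutation of $[n]$. After relabeling $\chi'$ by that
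permutation, we have $\Delta(\chi')=\Delta(\chi)$. Now (a) follows from
Proposition~\ref{prop:delta}(b).
\end{proof}

\subsection{Planes in $\R^4$}
For $r=2$, the signs $l_{i,j}=\chi(ij)$ form the linking matrix of the
link $S^3\cap\bigcup_iH_i$. Sign-equivalence allows us to conjugate this
matrix by a signed permutation matrix, and to negate it. The resulting
classes are Seidel's two-graphs~\cite{Se}, taken up to complementation.
They are recorded by Viro's triple linking numbers
$l_{i,j}l_{j,k}l_{k,i}$, see~\cite{Vi}.

Let $G=\pi_1(X)$, with lower central series $G_q$. We use two facts from
\cite[\S1]{MS2}. First, $H^*(X;\Z)\cong H^*(X';\Z)$ if and only if
$G/G_3\cong G'/G'_3$. Second, the commutator map gives a split exact
sequence of free abelian groups,
\begin{equation}
\label{eq:lcs}
0\to N_{\Z}\to\L^2W_{\Z}\to G_2/G_3\to0,
\end{equation}
where $W_\Z=G/G_2$. Let $Q(G)$ be the quotient of $G/G_3$ by the subgroup
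generated by all eighth powers. It is a finite $2$-group.

\begin{thm}
\label{thm:planes}
For two arrangements of $n$ transverse planes in $\R^4$, the following are
equivalent:
\begin{enumerate}
\item the arrangements are sign-equivalent;
\item $H^*(X;\Z)\cong H^*(X';\Z)$;
\item $G/G_3\cong G'/G'_3$;
\item $Q(G)\cong Q(G')$.
\end{enumerate}
\end{thm}

\begin{proof}
We already have (a)~$\Rightarrow$~(b)~$\Rightarrow$~(c)~$\Rightarrow$~(d).
By Lemma~\ref{lem:dual} and Theorem~\ref{thm:main}, it remains to recover
the pair $(W_{\Z_4},N_{\Z_4})$ from $Q=Q(G)$.

In $G/G_3$ we have $(gh)^8=g^8h^8[h,g]^{28}$. Thus both $[h,g]^{28}$ and
$[h,g]^8$ vanish in $Q$, and so does $[h,g]^4$. Hence $Q$ is a quotient of
$\bar G=(G/G_3)/Z^4$, where $Z=G_2/G_3$. By the same formula,
$g\mapsto g^8$ is an endomorphism of $\bar G$, and $Q$ is the quotient by
its image. If $g^8\in Z/Z^4$, then $g\in Z/Z^4$, because $G/G_2$ is
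torsion-free; so $g^8=1$. Therefore
\[
[Q,Q]=Z\otimes\Z_4,\qquad (Q/[Q,Q])\otimes\Z_4=W_{\Z_4}.
\]
By \eqref{eq:lcs}, the kernel of the commutator map
$\L^2W_{\Z_4}\to[Q,Q]$ is $N_{\Z_4}$.
\end{proof}

\subsection{Horizontal arrangements}
Let $\tau=\tau_1\cdots\tau_n$ be a permutation of $[n]$. Choose real
numbers with $a_1<\dots<a_n$ and $b_{\tau_1}<\dots<b_{\tau_n}$. The maps
\[
f_i(u,w)=u-\diag(a_i,b_i)\,w,\qquad (u,w)\in\R^2\times\R^2,
\]
define an arrangement $\A(\tau)$, with
$l_{i,j}=\sgn\big((a_i-a_j)(b_i-b_j)\big)$. Thus, for $i<j$, we have
$l_{i,j}=-1$ precisely when $j$ precedes $i$ in $\tau$. An arrangement is
\emph{horizontal} if it is rigidly isotopic (that is, isotopic through
arrangements) to some $\A(\tau)$, see \cite[\S3]{MS1}. The associated
configurations of skew lines are also known as joins, or spindles.

Khashin and Mazurovski\u{\i} proved that two horizontal arrangements are
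rigidly isotopic whenever their linking matrices are conjugate by a signed
permutation matrix \cite[Theorem~3.2]{KM}. A proof is also given by Bacher
and Garber~\cite{BG}.

\begin{cor}
\label{cor:horizontal}
For two horizontal arrangements, with any number of planes, the following
are equivalent:
\begin{enumerate}
\item $\A'$ is rigidly isotopic to $\A$ or to its mirror image;
\item $X$ and $X'$ are diffeomorphic;
\item $X$ and $X'$ are homotopy equivalent;
\item $G$ and $G'$ have isomorphic profinite completions;
\item $H^*(X;\Z)\cong H^*(X';\Z)$.
\end{enumerate}
\end{cor}

\begin{proof}
Isotopy extension, applied to the links, gives (a)~$\Rightarrow$~(b), and
(b)~$\Rightarrow$~(c)~$\Rightarrow$~(d) is clear. The group $Q(G)$ is the
largest finite quotient of $G$ of class at most $2$ and exponent dividing
$8$. So (d) implies (e), by Theorem~\ref{thm:planes}.

If (e) holds, the arrangements are sign-equivalent. The mirror image of a
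horizontal arrangement is horizontal, with the opposite linking matrix.
Hence (a) follows from the theorem of Khashin and Mazurovski\u{\i}.
\end{proof}

Both arrangements must be assumed horizontal. The arrangement
$\A(341256)$ shares its cohomology ring with a non-horizontal arrangement
whose complement has a different homotopy type \cite{MS1,MS2}.

\section{Field coefficients}
\label{sec:fields}

We end by showing that the classification cannot be obtained from
cohomology with coefficients in fields, even if all fields are used
together.

\begin{thm}
\label{thm:fields}
Let $X_+$ and $X_-$ be the complements of $\A_+=\A(4512637)$ and
$\A_-=\A(5412637)$. Their cohomology rings are isomorphic over
$\Z[\frac12]$ and over every field. They are not isomorphic over $\Z$.
\end{thm}

\begin{proof}
In both arrangements, reverse the orientations of planes $1$, $2$ and $6$.
Then rename the planes $1,2,4,5,7,3,6$ as $0,0',1,1',2,3,4$, reading the
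unprimed labels in $\Z_5$. The linking numbers become
\[
l_{i,i\pm1}=1,\qquad l_{i,i\pm2}=-1,\qquad
l_{0,0'}=1,\qquad l_{1,1'}=\e,
\]
where $\e=\pm1$ for $\A_\pm$. The remaining linking numbers are obtained
by deleting primes.

We first count the triples with negative triple linking number. Among
triples with three distinct labels in $\Z_5$, these are the ones with
consecutive labels, and there are $4+4+2+1+2=13$ of them. The five triples
containing $0$ and $0'$ are positive, and the five containing $1$ and $1'$
have sign $\e$. So $\A_+$ has $13$ negative triples out of $35$, while
$\A_-$ has $18$. Since $18$ is neither $13$ nor $35-13$, the arrangements
are not sign-equivalent. By Theorem~\ref{thm:main}, their integral
cohomology rings differ.

Now let $R=\Z[\frac12]$. In $W_R$, put $y_i=x_i+x_{i'}$ for $i=0,1$, and
$y_i=x_i$ for $i=2,3,4$. Together with $x_{0'}$ and $x_{1'}$, these form a
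basis. Set $\lambda_i=y_{i+1}+y_{i-1}-y_{i+2}-y_{i-2}$. For $i=0,1$,
replace the generator $T_i$ of Lemma~\ref{lem:dual} by $T_i+T_{i'}$. We
find that $N_R$ is spanned by
\begin{equation}
\label{eq:seven}
y_i\wedge\lambda_i\quad(i\in\Z_5),\qquad
x_{0'}\wedge(\lambda_0+y_0),\qquad
x_{1'}\wedge(\lambda_1+\e y_1).
\end{equation}

Define $u_\infty=\frac14\sum_iy_i$ and $u_i=y_i-u_\infty$. These six
vectors span the same module as the $y_i$, subject to the single relation
that their sum is zero. So every permutation of them defines an
automorphism of $W_R$ fixing $x_{0'}$ and $x_{1'}$. Put
\[
p_i=u_{i+1}+u_{i-1},\qquad q_i=u_{i+2}+u_{i-2}.
\]
Then $y_i+p_i+q_i=0$ and $\lambda_i=p_i-q_i$, whence
\[
y_i\wedge\lambda_i=2\,p_i\wedge q_i,\qquad
\lambda_i+y_i=-2q_i,\qquad \lambda_i-y_i=2p_i.
\]
In particular, $y_i\wedge\lambda_i$ is determined up to sign by the
unordered triple $\{y_i,p_i,q_i\}$. The five triples correspond to the
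following pairings of the six indices:
\begin{gather*}
(\infty0\mid14\mid23),\quad(\infty1\mid02\mid34),\quad
(\infty2\mid13\mid04),\\
(\infty3\mid24\mid01),\quad(\infty4\mid03\mid12).
\end{gather*}
(This is the classical configuration behind the transitive embedding of
$S_5$ in $S_6$.) The permutation $(\infty\,1)(0\,4)(2\,3)$ preserves each
of the first three pairings and interchanges the last two. It fixes
$q_0=u_2+u_3$, and sends $q_1=u_3+u_4$ to $p_1=u_0+u_2$. Hence it carries
the span of \eqref{eq:seven} for $\e=1$ onto the span for $\e=-1$. By
Lemma~\ref{lem:dual}, $H^*(X_+;R)\cong H^*(X_-;R)$.

This covers all fields of characteristic other than $2$. In
characteristic~$2$, the two presentations are identical.
\end{proof}

\begin{cor}
The rings $H^*(X;\Z_m)$ distinguish all sign-equivalence classes of
generic $2$-arrangements if and only if $4$ divides $m$.
\end{cor}

\begin{proof}
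If $4\mid m$, reduce mod~$4$ and apply Theorem~\ref{thm:main}. Otherwise,
$\Z_m$ is a $\Z[\frac12]$-algebra, or the product of such an algebra with
$\Z_2$. In either case, $H^*(X_+;\Z_m)\cong H^*(X_-;\Z_m)$.
\end{proof}

\begin{rem}
The number $\nu_{p,d}(G/G_3)$ counts the normal subgroups of index $p$ in
$G/G_3$ with abelianization $\Z^n\oplus\Z_p^d$. By \cite[\S4]{MS2}, it is
determined by the resonance varieties of $H^*(X;\Z_p)$. So $\A_+$ and
$\A_-$ have the same $\nu$-invariants at every prime, although their
second nilpotent quotients are not isomorphic. By the computation in
\cite[\S6]{MS2}, no such pair exists with fewer than seven planes.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BG} R.~Bacher, D.~Garber,
\emph{Spindle configurations of skew lines},
Geom. Topol. \textbf{11} (2007), 1049--1081.

\bibitem{BZ} A.~Bj\"orner, G.~M.~Ziegler,
\emph{Combinatorial stratification of complex arrangements},
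J. Amer. Math. Soc. \textbf{5} (1992), 105--149.

\bibitem{CE} W.~H.~Cunningham, J.~Edmonds,
\emph{A combinatorial decomposition theory},
Canad. J. Math. \textbf{32} (1980), 734--765.

\bibitem{Fa} M.~Falk,
\emph{Arrangements and cohomology},
Ann. Comb. \textbf{1} (1997), 135--157.

\bibitem{GM} M.~Goresky, R.~MacPherson,
\emph{Stratified Morse theory},
Ergeb. Math. Grenzgeb. (3), vol.~14, Springer, 1988.

\bibitem{KM} S.~I.~Khashin, V.~F.~Mazurovski\u{\i},
\emph{Stable equivalence of real projective configurations},
Amer. Math. Soc. Transl. Ser.~2 \textbf{173} (1996), 119--140.

\bibitem{MS1} D.~Matei, A.~I.~Suciu,
\emph{Homotopy types of complements of $2$-arrangements in $\R^4$},
Topology \textbf{39} (2000), 61--88.

\bibitem{MS2} D.~Matei, A.~I.~Suciu,
\emph{Cohomology rings and nilpotent quotients of real and complex
arrangements}, in: Arrangements--Tokyo 1998, Adv. Stud. Pure Math.,
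vol.~27, Kinokuniya, 2000, 185--215; arXiv:math/9812087.

\bibitem{MR} F.~de~Montgolfier, M.~Rao,
\emph{The bi-join decomposition},
Electron. Notes Discrete Math. \textbf{22} (2005), 173--177.

\bibitem{OT} P.~Orlik, H.~Terao,
\emph{Arrangements of hyperplanes},
Grundlehren Math. Wiss., vol.~300, Springer, 1992.

\bibitem{Se} J.~J.~Seidel,
\emph{A survey of two-graphs}, in: Colloquio Internazionale sulle Teorie
Combinatorie (Rome, 1973), vol.~I, Accad. Naz. Lincei, 1976, 481--511.

\bibitem{Vi} O.~Ya.~Viro,
\emph{Topological problems concerning lines and points of
three-dimensional space}, Soviet Math. Dokl. \textbf{32} (1985), 528--531.

\bibitem{Zi} G.~M.~Ziegler,
\emph{On the difference between real and complex arrangements},
Math. Z. \textbf{212} (1993), 1--11; arXiv:alg-geom/9202005.

\end{thebibliography}

\end{document}
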